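\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Diffusive Limits of Softmax Attention\\ from Arbitrary Initial Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles on the sphere or torus of any dimension $d$, moving with velocity $a-\nabla\log(\K\mu_t)$. Here $\mu_t$ is their empirical measure, $\K$ is Gaussian smoothing at scale $b$, and $a$ is an analytic drift. This is the diffusion--velocity method, and on the sphere it is repulsive softmax self-attention. After each layer, every particle receives an independent round-off error of size $\kappa$. We prove that, for \emph{every} initial configuration,
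\[
\sup_{t\ge0}\E\,W_1(\mu_t,S_t\mu_0)\le C\Bigl(\log\frac1\kappa\Bigr)^{C}\Bigl(b+\frac1{Nb^d}\Bigr)^{\alpha},
\]
where $S_t$ is the Fokker--Planck semigroup and $\alpha=\alpha(d)>0$. The rate is algebraic in the whole moderate regime $b=N^{-\sigma}$, $0<\sigma<1/d$, even for $\kappa=\exp(-N^c)$. Convergence fails for $\sigma>1/d$, and it fails for $\kappa=0$. The proof shows that round-off drives the particles out of unstable microscopic equilibria, and that every stable configuration behaves like a fluid.
\end{abstract}

\section{Introduction}

A solution of the heat equation is transported by the velocity field $-\nabla\log\rho$. Degond and Mustieles \cite{DM} proposed to simulate diffusion by moving particles along this field, with $\rho$ replaced by a kernel density estimate built from the particles themselves. For the Gaussian kernel, the same dynamics has since appeared as a model of self-attention in deep transformers \cite{GLPR,SABP} and as the training flow of drifting models \cite{Deng}. In each setting one wants to know whether the particles diffuse when the bandwidth is small. One also wants the answer for the data that occur in practice, which may be clustered, may leave regions empty, and need not be independent.

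\paragraph{Problem setting}
Let $\M\subset\R^n$ be the unit sphere $\mathbb S^d$, with $n=d+1$, or the torus $(\mathbb S^1)^d$, with $n=2d$. Let $dx$ be its normalized volume. For $b\in(0,1]$ set
\[
K(x,y)=\frac1Z e^{-|x-y|^2/2b^2},\qquad \K\nu(x)=\int K(x,y)\,d\nu(y),
\]
where $Z\asymp b^d$ is chosen so that $\K1=1$. Given a vector field $a$, we study
\begin{equation}\label{eq:ode}
\dot x_i=a(x_i)-\nabla\log(\K\mu_t)(x_i),\qquad \mu_t=\frac1N\sum_{j=1}^N\delta_{x_j(t)} .
\end{equation}
Write $\beta=b^{-2}$ and let $\pi_x$ be the orthogonal projection onto $T_x\M$. Then
\[
-\nabla\log(\K\mu_t)(x_i)=-\beta\,\pi_{x_i}\frac{\sum_j e^{\beta\langle x_i,x_j\rangle}x_j}{\sum_j e^{\beta\langle x_i,x_j\rangle}} ,
\]
which is softmax attention with value matrix $-\mathrm{Id}$. One layer corresponds to a time interval of length $b^2$. The expected limit is
\begin{equation}\label{eq:fp}
\partial_t\rho=\Delta\rho-\divg(a\rho),
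\end{equation}
whose semigroup on probability measures we denote by $S_t$.

Some solutions of \eqref{eq:ode} do not diffuse. Coincident particles never separate, particles on an equator stay there when $a=0$, and there are many crystalline equilibria. A theorem for arbitrary data must explain why the dynamics avoids all such states.

\paragraph{Main results}
We show that round-off is enough. Suppose that after each layer the particles are independently displaced by a tiny amount $\kappa$. Theorem~\ref{thm:main} states that $\mu_t$ then follows $S_t\mu_0$, uniformly in time and in the initial configuration. The bound depends on $\kappa$ only through $\log(1/\kappa)$, and the required number of particles is optimal up to logarithmic factors. It follows that Gaussian drifting with small bandwidth reaches any smooth positive target from any initialization (Corollary~\ref{cor:drift}).

\paragraph{Related work}
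Our starting point is the paper of Agazzi, Bruno, Pasqualotto and Rigollet \cite{ABPR}. They replace the Gaussian by the kernel of $(\mathrm I-b^2\Delta)^{-1}$ and take smooth, strictly positive data. They prove that the nonlocal equation converges to heat flow at rate $b^2$ on closed manifolds, and they treat iid particles in dimension one. For the softmax kernel, the diffusive limit was identified formally in \cite{SABP,BPA}. A single attention step is analyzed in \cite{BCLPR}, and normalized Gaussian attention is compared with its nonlocal mean-field limit in \cite{PoC}.

Variational particle methods form a parallel line of work \cite{Oel,LMG,CCP,CESW,CJT}. For porous medium equations, Oelschl\"ager \cite{Oel} and Kim and Park \cite{KP} cover the regime $Nb^d\to\infty$ by comparison with a smooth solution. Kim and Park reach rough data along suitably chosen sequences of viscosities and regularized initial laws. These systems are Wasserstein gradient flows, which \eqref{eq:ode} is not.

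\subsection{Structure of the paper}
Section~\ref{sec:results} states the results. Section~\ref{sec:conv} derives them from three propositions, which are proved in Sections~\ref{sec:stable}, \ref{sec:escape} and~\ref{sec:layer}. Classical semigroup estimates are listed in Appendix~\ref{app}. Distances are Euclidean, $B(x,r)$ is a closed ball in $\M$, and $\|\cdot\|_p$ is the norm of $L^p(dx)$.

\section{Main results}\label{sec:results}

\subsection{Setup}
Let $\Pi$ be the nearest-point projection onto $\M$; on the sphere this is layer normalization. Let $\xi_{i,k}$ be independent and uniform in the unit ball of $\R^n$. The particles solve \eqref{eq:ode}, except that at the times $kb^2$, $k\ge1$, they undergo the \emph{kicks}
\begin{equation}\label{eq:kick}
x_i\longmapsto\Pi(x_i+\kappa\,\xi_{i,k}).
\end{equation}
Trajectories are right-continuous. The kicks received by one particle up to time $T$ have total length at most $2\kappa T/b^2$, so they produce no visible diffusion by themselves.

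\begin{assumption}\label{ass}
For some $M\ge1$, the tangent field $a$ satisfies $\|a\|_{C^4}\le M$. It also extends to a holomorphic map, bounded by $M/b$, on the $(b/M)$-neighborhood of $\M$ in $\mathbb C^n$.
\end{assumption}

Any fixed real-analytic field satisfies this with $M$ independent of $b$. It need not be a gradient.

\subsection{Quantitative convergence from every configuration}

\begin{theorem}\label{thm:main}
There are $\alpha=\alpha(d)>0$ and $C=C(d,M)$ with the following property. Let $N\ge2$, $b\in(0,1]$ and $0<\kappa\le(b/N)^5$, and let $a$ satisfy Assumption~\ref{ass}. Then, for every initial configuration in $\M^N$ and every $t>0$,
\[
\E\,W_1(\mu_t,S_t\mu_0)+\sqrt{t\wedge1}\;\E\,\|\K\mu_t-S_t\mu_0\|_1
\le C\Bigl(\log\frac1\kappa\Bigr)^{C}\Bigl(b+\frac1{Nb^d}\Bigr)^{\alpha}.
\]
\end{theorem}

Combining the theorem with the contraction estimate in \eqref{eq:S} gives the diffusive limit for all measure data.

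\begin{corollary}\label{cor:limit}
Fix $\sigma\in(0,1/d)$ and let $b=N^{-\sigma}$. There are $c,C>0$, depending only on $d,M,\sigma$, such that the following holds for $\exp(-N^c)\le\kappa\le N^{-10}$. For every probability measure $\rho_{\rm in}$, every initial configuration and every $t\ge0$,
\[
\E\,W_1(\mu_t,S_t\rho_{\rm in})\le CN^{-c}+Ce^{-ct}\,W_1(\mu_0,\rho_{\rm in}).
\]
\end{corollary}

Neither the kicks nor the restriction on $Nb^d$ can be dropped.

\begin{proposition}\label{prop:sharp}
Let $a=0$. There is $c=c(d)>0$ such that, in each of the following cases, some initial configuration satisfies $W_1(\mu_1,S_1\mu_0)\ge c$ surely:
\begin{enumerate}
\item[(i)] $\kappa=0$, with $N$ and $b$ arbitrary;
\item[(ii)] $\kappa\le b^5$, $b\le c$ and $Nb^d\le c\,(\log(1/b))^{-d/2}$.
\end{enumerate}
\end{proposition}

The proof of Theorem~\ref{thm:main} rests on three functionals. For a nonzero measure $\nu\ge0$ with $u=\K\nu$, define its energy, dissipation and instability by
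\begin{equation}\label{eq:EDU}
E(\nu)=\int u\,d\nu,\qquad D(\nu)=\int\frac{|\nabla u|^2}{u}\,d\nu,\qquad
U(\nu)=b^2\int\bigl(\lambda_{\min}\Hess u\bigr)_-\,d\nu .
\end{equation}
When $a=0$, the flow \eqref{eq:ode} satisfies $\dot E=-2D$. At most times, therefore, the configuration is almost at rest on the scale of one layer. This does not determine the limit, because crystals are at rest too.

The additional information is of second order. A particle at which $\Hess u$ has a negative eigenvalue is expelled within about $\log(1/\kappa)$ layers, and this costs energy. Hence $U$ is small at most times. Since $K$ is positive definite, we also have $\int\Delta u\,d\nu\le0$, so the whole Hessian is small at most particles. For the Gaussian kernel, this says that the microscopic stress is isotropic and given by the pressure $u^2/2$.

\paragraph{Discussion}
The identity $\dot E=-2D$ reflects the gradient structure of softmax attention described in \cite{GLPR}, and it is also used in \cite{ABPR}. Inequality \eqref{eq:ratio} below comes from \cite{ABPR}. The passage from microscopic to macroscopic scales parallels the one-block and two-block estimates of \cite{GPV} and Allard's strong constancy lemma \cite{All}. The limit is identified by a quantitative form of the Sandier--Serfaty argument \cite{SS}, and the initial layer is controlled by Nash's method \cite{Nash}.

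That the points stuck near a saddle form a thin set is the idea behind perturbed gradient descent \cite{Jin}; see \cite{YKS} for a version on measures. Here we need almost all unstable particles to escape at once, from a field that reacts to their own kicks. We obtain this from a union bound over the local histories of the field. There are few such histories, because analytic maps have small metric entropy \cite{KT}.

Our exponent $\alpha$ is very small, and for smooth positive data on the circle the scheme of \cite{ABPR} has a much better rate without noise. We do not decide whether the kicks can be omitted for iid samples from an arbitrary density. We also do not treat attractive attention.

\subsection{Sampling and drifting models}
Gaussian drifting \cite{Deng} towards a target $\rho_*$ is \eqref{eq:ode} with $a=\nabla\log\K\rho_*$.

\begin{corollary}\label{cor:drift}
Let $\rho_*$ be a smooth positive probability density, let $a=\nabla\log\K\rho_*$, and let $b=N^{-\sigma}$ with $\sigma\in(0,1/d)$. There are $c,C>0$ such that, for $\exp(-N^c)\le\kappa\le N^{-10}$, every initial configuration and every $t\ge0$,
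\[
\E\,W_1(\mu_t,\rho_*)\le C\bigl(e^{-ct}+N^{-c}\bigr).
\]
\end{corollary}

\begin{proof}
The operator $\K$ commutes with the Killing fields of $\M$, so $\|a\|_{C^4}\le C$. The entire extension of $K$ satisfies $\int|K(z,y)-K(x,y)|\,dy\le C|z-x|/b$ for $x\in\M$ and $|z-x|\le b$. Thus $|\K\rho_*|$ is bounded above and below on a complex $cb$-neighborhood of $\M$, and Assumption~\ref{ass} holds uniformly in $b$. The density $\K\rho_*$ is invariant under $S_t$, and $W_1(\K\rho_*,\rho_*)\le Cb$. Apply Corollary~\ref{cor:limit} with $\rho_{\rm in}=\K\rho_*$.
\end{proof}

\paragraph{Discussion}
At fixed bandwidth, Gaussian drifting can be logarithmically slow \cite{SA}. Corollary~\ref{cor:drift} shows that the slowdown occurs only below an error that is a power of $b$. The finite-particle bounds of \cite{Bal} concern time averages of the residual velocity and assume regularity along the trajectory.

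\section{Convergence to the Fokker--Planck equation}\label{sec:conv}

\subsection{Conventions and intermediate results}
From now on, constants $c,C$ depend only on $d$ and $M$. Put
\[
L=\log\frac1\kappa,\quad \varepsilon=b+\frac1{Nb^d},\quad \theta=\varepsilon^{1/(100d)},\quad \eta=\theta^{1/8},\quad \tau=\lceil\theta^{-2}\rceil,\quad h=(\tau+1)b^2 .
\]
We write $A\lesssim B$ if $A\le CL^CB$, and $A=O_L(B)$ if $|A|\lesssim B$.

We may assume that $C_0L^{C_0}\varepsilon\le1$ for a constant $C_0$ as large as we like, since otherwise Theorem~\ref{thm:main} is trivial. Consequently, \emph{each quantity below that is $\lesssim$ a fixed positive power of $\varepsilon$ is smaller than any prescribed constant}. We use this repeatedly, along with
\[
b^{-d}\le N\le\kappa^{-1/5},\qquad \kappa\le b^5,\qquad \theta\ge b^{1/100},\qquad \theta^{-9}h\le b^{3/2}.
\]

Concentrated data require localized energies. A \emph{weight of scale} $r\in[b^{5/8},1]$ is a function
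\[
\omega_{p,r}(x)=\bigl(1+|x-p|^2/r^2\bigr)^{-d},\qquad p\in\M .
\]
The constant $1$ also counts as a weight, of scale $r=1$. Every weight satisfies $N\kappa\le\omega\le1$, $|\nabla\log\omega|\le C/r$ and $\int\omega\,dx\asymp\int\omega^2dx\asymp r^d$. With $u_t=\K\mu_t$, set
\[
E^\omega(t)=E(\omega\mu_t),\qquad D^\omega(t)=\int\omega^2\frac{|\nabla u_t|^2}{u_t}\,d\mu_t .
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
There is $1\le\Lambda\lesssim1$ such that, for every weight and all $0\le t\le t'\le3$ with $t'-t\le r^2/\Lambda$,
\[
E^\omega(t')+\int_t^{t'}D^\omega\,ds\le CE^\omega(t).
\]
For $\omega=1$ the restriction on $t'-t$ is not needed.
\end{lemma}

Call a nonzero measure $\nu\ge0$ \emph{admissible} if it has finite support, total mass at most $1$, and atoms of mass at least $\kappa$. Each $\omega\mu_t$ is admissible. Call $\nu$ \emph{stable} if it is admissible and $U(\nu)\le\eta^4E(\nu)$.

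\begin{proposition}[Stable configurations]\label{prop:stable}
Let $\nu$ be stable, with mass $m$, and write $u=\K\nu$, $E=E(\nu)$, $D=D(\nu)$. Then $0\le E-\|u\|_2^2\le C\eta E$. For all smooth vector fields $X$, smooth functions $\phi$ and $s\in[b^{3/2},1]$,
\begin{gather}
\int X\cdot\nabla u\,d\nu=-\frac12\int u^2\divg X\,dx+O_L\bigl(\eta E\|X\|_{C^2}\bigr),\label{eq:pressure}\\
\|u-P_su\|_2^2\lesssim\eta E+\sqrt{sED},\label{eq:osc}\\
E\lesssim s^{-d/2}m^2+sD,\label{eq:nash}\\
-\int\Delta\phi\,d\nu\le\sqrt D\,\|\nabla\phi\|_2+O_L\bigl(\eta^{1/4}\sqrt{E+D}\,\|\phi\|_{C^3}\bigr),\label{eq:slope}
\end{gather}
where $P_s=e^{s\Delta}$.
\end{proposition}

\begin{proposition}[Instability costs energy]\label{prop:escape}
There is an event $\Omega$ of probability at least $1-\kappa$ on which, for every $t\in[0,2]$ and every weight, at least one of the following holds:
\[
\omega\mu_t\text{ is stable};\qquad E^\omega(t)<r^d;\qquad E^\omega(t)\le\theta^{-9}\int_t^{t+h}D^\omega\,ds .
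\]
\end{proposition}

\begin{proposition}[Initial layer]\label{prop:layer}
On $\Omega$ we have $W_1(\mu_t,\mu_0)\lesssim\sqrt t+b^{1/4}$ for $0\le t\le1/\Lambda$, and $E(\mu_t)\lesssim t^{-d/2}$ for $b^{5/4}\le t\le1/\Lambda$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\delta=\eta^{1/(4(d+4)^2)}$, so that $\sqrt\delta=\varepsilon^\alpha$ with $\alpha=1/(6400\,d(d+4)^2)$. In Steps 1--3 we work on $\Omega$ and write $E,D$ for $E(\mu_t),D(\mu_t)$.

\step{Step 1: A reference solution.}
Proposition~\ref{prop:layer} and Lemma~\ref{lem:energy} give
\begin{equation}\label{eq:apriori}
\sup_{[\delta,3]}E+\int_\delta^3D\,dt\lesssim\delta^{-d/2}.
\end{equation}
Call $t\in[\delta,2]$ good if $\mu_t$ is stable, and bad otherwise. We have $E\ge1$ by \eqref{eq:spectral}. At a bad time, Proposition~\ref{prop:escape} with $\omega=1$ therefore gives $1\le\theta^{-9}\int_t^{t+h}D$. Integrating in $t$, we find that the bad times have measure $\lesssim b^{3/2}\delta^{-d/2}$.

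Choose a good time $t_0\in[\delta,2\delta]$ with $D(\mu_{t_0})\lesssim\delta^{-d/2-1}$. Define $\rho_t=S_{t-t_0}P_su_{t_0}$ with $s=\delta^{d+3}$. By \eqref{eq:P} and \eqref{eq:S},
\[
\|\rho_t\|_{C^3}\le B:=C\delta^{-(d+3)(d+4)/2}\qquad\text{for }t\in[t_0,2].
\]
The relative energy
\begin{equation}\label{eq:rel}
\mathcal E(t):=E-2\int\rho_t\,d\mu_t+\|\rho_t\|_2^2=\bigl(E-\|u_t\|_2^2\bigr)+\|u_t-\rho_t\|_2^2+O(bB)
\end{equation}
controls $\|u_t-\rho_t\|_2^2$ up to $O(bB)$, because $E\ge\|u_t\|_2^2$. Proposition~\ref{prop:stable} gives $\mathcal E(t_0)\lesssim\delta$.

\step{Step 2: Evolution of the relative energy.}
Let $g=\mu_t/u_t$. Between kicks, \eqref{eq:ode} and \eqref{eq:fp} give $\frac12\dot{\mathcal E}=T_1+T_2$, where
\begin{align*}
T_1&=-D+\int\nabla\rho\cdot\nabla u\,dg-\int\Delta\rho\,d\mu-\|\nabla\rho\|_2^2,\\
T_2&=\int a\cdot\nabla u\,d\mu+\int\rho\divg a\,d\mu-\frac12\int\rho^2\divg a\,dx .
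\end{align*}
By Lemma~\ref{lem:ratio} below, $\int\nabla\rho\cdot\nabla u\,dg\le\sqrt D\,(\|\nabla\rho\|_2+CbB)$. At a good time, \eqref{eq:slope} and \eqref{eq:pressure} then yield
\begin{align*}
T_1&\le-\bigl(\sqrt D-\|\nabla\rho\|_2\bigr)^2+O_L\bigl(\eta^{1/4}B\sqrt{E+D}\bigr),\\
T_2&=-\frac12\int(u-\rho)^2\divg a\,dx+O_L(\eta E+bB).
\end{align*}
At a bad time, Young's inequality gives $T_1+T_2\le C(E+B^2)$.

A kick moves each particle by at most $2\kappa$, so it changes $\mathcal E$ by at most $C\kappa(b^{-2}E+B)$. There are at most $2b^{-2}$ kicks. By \eqref{eq:apriori}, all the error terms add up to $O_L(\eta^{1/4}\delta^{-d}B^2)=O_L(\delta)$. Gr\"onwall's lemma and \eqref{eq:rel} give
\begin{equation}\label{eq:L2}
\|u_t-\rho_t\|_2\lesssim\sqrt\delta\qquad\text{for }t\in[t_0,2].
\end{equation}

\step{Step 3: Bounded times.}
Proposition~\ref{prop:layer} and \eqref{eq:S} show that $W_1(\mu_t,S_t\mu_0)\lesssim\sqrt\delta$ for $t\le4\delta$. They also show that $W_1(\rho_{t_0},S_{t_0}\mu_0)\lesssim\sqrt\delta$. For $t\in[4\delta,2]$, we deduce from \eqref{eq:S} that
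\[
W_1(\rho_t,S_t\mu_0)+\sqrt t\,\|\rho_t-S_t\mu_0\|_1\lesssim\sqrt\delta .
\]
Combine this with \eqref{eq:L2}, with $W_1(\mu_t,u_t)\le Cb$, and with the trivial $L^1$ bound for $t\le4\delta$. We obtain
\begin{equation}\label{eq:finite}
W_1(\mu_t,S_t\mu_0)+\sqrt t\,\|u_t-S_t\mu_0\|_1\lesssim\varepsilon^\alpha\qquad\text{for }0<t\le2 .
\end{equation}
Since $\mathbb P(\Omega^c)\le\kappa$, the same bound holds in expectation.

\step{Step 4: All times.}
The bound \eqref{eq:finite} is uniform in the initial configuration, so it can be restarted at any kick time. Let $T\in[1,2]$ be a multiple of $b^2$, and put $t_j=\min(jT,t)$. By \eqref{eq:S},
\[
\E\,W_1(\mu_t,S_t\mu_0)\le C\sum_{j:\,jT<t}e^{-c(t-t_{j+1})}\,\E\,W_1\bigl(\mu_{t_{j+1}},S_{t_{j+1}-t_j}\mu_{t_j}\bigr)\lesssim\varepsilon^\alpha .
\]
For the $L^1$ bound with $t>2$, restart at a kick time $t'\in[t-2,t-1]$ and use $\|S_{t-t'}\mu_{t'}-S_t\mu_0\|_1\le CW_1(\mu_{t'},S_{t'}\mu_0)$. \qed

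\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $x^1$ be the first coordinate of $\R^n$. In case (i), particles that all start on $\{x^1=0\}$ remain there, whereas $\int|x^1|\,dS_1\mu_0\ge c$.

In case (ii), we can place the particles in $\{x^1\ge1/2\}$ at mutual distances at least $4b\sqrt{(d+3)\log(1/b)}$. While the distances exceed half of this value, all speeds are at most $CNb^{-2}b^{2d+6}\le Cb^2$. Hence no particle moves by more than $Cb^2$ up to time $1$, kicks included. On the other hand, $x^1$ is an eigenfunction of $-\Delta$ with eigenvalue at least $1$. So $\int x^1\,dS_1\mu_0\le e^{-1}\int x^1\,d\mu_0$. \qed

\section{Stable configurations}\label{sec:stable}

\subsection{Kernel estimates}
The operator $\K$ is symmetric and commutes with $\Delta$. It is positive semidefinite, as one sees by expanding $e^{\beta\langle x,y\rangle}$. Take a common orthonormal eigenbasis of $-\Delta$ and $\K$, with eigenvalues $\lambda_j$ and $\gamma_j\in[0,1]$. By \eqref{eq:poincare}, $1-\gamma_j\le Cb^2\lambda_j$. For a signed measure $\nu$ with coefficients $\hat\nu_j$, we have
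\begin{equation}\label{eq:spectral}
E(\nu):=\int\K\nu\,d\nu=\sum_j\gamma_j\hat\nu_j^2\ \ge\ \|\K\nu\|_2^2\ \ge\ \nu(\M)^2 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\nu$ be admissible, and regard $u=\K\nu$ as an entire function on $\mathbb C^n$. If $x\in\M$ lies within distance $b$ of an atom, then
\begin{equation}\label{eq:holo}
|u(z)/u(x)-1|\le\tfrac12\qquad\text{for }z\in\mathbb C^n,\ |z-x|\le cb/\sqrt L .
\end{equation}
Moreover, for $1\le k\le3$,
\[
\int|x-y|^kK(x,y)\,d\nu(y)\lesssim b^ku(x),\qquad b^k|\nabla^ku(x)|\lesssim u(x),\qquad b^k|\nabla^k\log u(x)|\lesssim1 .
\]
\end{lemma}

\begin{proof}
We have $u(x)\ge\kappa^2/Z$. Atoms with $|x-y|>4b\sqrt L$ contribute at most $\kappa^8/Z$ to $u(x)$, and at most $C\kappa^4/Z$ to $|u(z)|$. For the other atoms, $K(z,y)/K(x,y)=e^{O(c)}$. This proves \eqref{eq:holo} and the moment bounds. Cauchy's estimates give the derivative bounds.
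\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\nu\ge0$ be nonzero, $u=\K\nu$ and $g=\nu/u$. For every signed measure $\zeta$,
\begin{equation}\label{eq:ratio}
\int(\K\zeta)^2\,dg\le E(\zeta).
\end{equation}
Moreover, $\|X\|_{L^2(g)}\le\|X\|_2+Cb\|X\|_{C^1}$ for every vector field $X$. Finally, $\int f\,dg\le C\int f\,dx$ whenever $f>0$ and $\Lip(\log f)\le C/b$.
\end{lemma}

\begin{proof}
Put $\psi=\K\zeta/u$. Since $K\ge0$ and $2\psi(x)\psi(y)\le\psi(x)^2+\psi(y)^2$, we have $E(\psi\nu)\le\int\psi^2u\,d\nu$. By Cauchy--Schwarz for the form $E$,
\[
\int\psi^2u\,d\nu=\int\psi\,\K\zeta\,d\nu\le E(\psi\nu)^{1/2}E(\zeta)^{1/2},
\]
and \eqref{eq:ratio} follows. In particular $g(\M)\le1$. For the second claim, apply \eqref{eq:ratio} to each component of $X$ in $\R^n$ and use $|\K X-X|\le Cb\|X\|_{C^1}$. For the third, note that $u\ge cb^{-d}\nu(B(x,b))$ on $B(x,b)$, so that $g(B(x,b))\le Cb^d$.
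\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}

\step{Step 1: The Hessian is small.}
Set $Q=-b^2\int\Delta u\,d\nu=b^2\sum_j\lambda_j\gamma_j\hat\nu_j^2\ge0$. A symmetric $d\times d$ matrix $H$ satisfies $|H|\le\operatorname{tr}H+2d(\lambda_{\min}H)_-$. Hence
\begin{equation}\label{eq:hess}
Q+b^2\int|\Hess u|\,d\nu\le2d\,U(\nu)\le2d\,\eta^4E .
\end{equation}
The bound $1-\gamma_j\le Cb^2\lambda_j$ then gives
\begin{equation}\label{eq:Q}
\bigl(E-\|u\|_2^2\bigr)+E(\nu-u\,dx)+b^2\|\nabla u\|_2^2\le CQ\le C\eta^4E .
\end{equation}
This proves the first assertion.

\step{Step 2: The stress is isotropic.}
Symmetrizing in $x$ and $y$, we get
\[
2\int X\cdot\nabla u\,d\nu=-b^{-2}\iint\bigl(X(y)-X(x)\bigr)\cdot(y-x)\,K(x,y)\,d\nu(x)\,d\nu(y).
\]
With $w=\pi_x(y-x)$, we have
\begin{align*}
\bigl(X(y)-X(x)\bigr)\cdot(y-x)&=\nabla X(x):w\otimes w+O\bigl(\|X\|_{C^2}|x-y|^3\bigr),\\
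b^2\Hess_xK&=\bigl(b^{-2}\,w\otimes w-\mathrm{Id}+O(|x-y|^2)\bigr)K .
\end{align*}
Integrate in $y$, and use Lemma~\ref{lem:local} and \eqref{eq:hess}. The result is
\begin{equation}\label{eq:stress}
\Bigl|\int\bigl(2X\cdot\nabla u+u\divg X\bigr)\,d\nu\Bigr|\lesssim\bigl(\eta^4\|X\|_{C^1}+b\|X\|_{C^2}\bigr)E .
\end{equation}

Next we compare the measures $u\nu$ and $u^2dx$. For Lipschitz $\psi$ we have $\int\psi u^2dx=\int\K(\psi u)\,d\nu$. Cutting the kernel at distance $4b\sqrt L$ gives
\[
|\K(\psi u)-\psi\,\K u|\le\Lip(\psi)\bigl(4b\sqrt L\,\K u+C\kappa^8m/Z\bigr).
\]
Also $\int|\K u-u|\,d\nu\le E^{1/2}E(\nu-u\,dx)^{1/2}\le C\eta^2E$, by \eqref{eq:ratio} and \eqref{eq:Q}. Using \eqref{eq:spectral}, we conclude that
\begin{equation}\label{eq:oneblock}
\Bigl|\int\psi u^2\,dx-\int\psi u\,d\nu\Bigr|\lesssim\bigl(\eta^2\|\psi\|_\infty+b\Lip(\psi)\bigr)E .
\end{equation}
Taking $\psi=\divg X$ and using \eqref{eq:stress} proves \eqref{eq:pressure}.

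\step{Step 3: Intermediate scales.}
Let $f_s=P_s(u\nu)$ and $s_0=b^2/\eta^2\le b^{3/2}$. For $s\in[s_0,1]$ and a vector field $Y$, apply \eqref{eq:stress} to $X=\vec P_sY$. The properties \eqref{eq:hodge} and Cauchy--Schwarz give
\begin{equation}\label{eq:gradf}
\Bigl|\int Y\cdot\nabla f_s\,dx\Bigr|\le2\sqrt D\Bigl(\int|Y|^2f_s\,dx\Bigr)^{1/2}+O_L\bigl(\eta s^{-1/2}E\|Y\|_\infty\bigr).
\end{equation}
Since $\int f_s\,dx=E$, this implies $\sqrt s\,\|\nabla f_s\|_1\lesssim\eta E+\sqrt{sED}$. By \eqref{eq:poincare}, the same quantity bounds $\|f_{s'}-f_s\|_1$ for $s\le s'\le2s$.

At the smallest scale, apply \eqref{eq:oneblock} to $\psi=P_{s_0}\varphi$ with $|\varphi|\le1$. This gives $\|f_{s_0}-P_{s_0}(u^2)\|_1\lesssim\eta E$. By \eqref{eq:poincare} and \eqref{eq:Q},
\[
\|P_{s_0}(u^2)-u^2\|_1\le C\sqrt{s_0}\,\|u\|_2\|\nabla u\|_2\le C\eta E .
\]
There are at most $CL$ dyadic scales between $s_0$ and $s$. Summing over them,
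\begin{equation}\label{eq:twoblock}
\|f_s-u^2\|_1\lesssim\eta E+\sqrt{sED}.
\end{equation}

Let $p_s$ be the heat kernel. Since $|y-z|^2\le|y^2-z^2|$ for $y,z\ge0$,
\[
\|u-P_su\|_2^2\le\iint p_s(x,y)\,|u(x)^2-u(y)^2|\,dx\,dy\le2\|u^2-f_s\|_1+C\sqrt s\,\|\nabla f_s\|_1 .
\]
This proves \eqref{eq:osc}. Together with $\|P_su\|_2^2\le Cs^{-d/2}m^2$, it yields $E\lesssim s^{-d/2}m^2+\eta E+\sqrt{sED}$. Absorbing the terms that contain $E$ gives \eqref{eq:nash}.

\step{Step 4: The lower bound on the dissipation.}
Let $F=(f_\eta+\eta^{1/2}E)^{1/2}$. By \eqref{eq:twoblock},
\[
\|F-u\|_2^2\le\|F^2-u^2\|_1\lesssim\eta^{1/2}(E+D).
\]
Also $|\int\Delta\phi\,d\nu-\int u\Delta\phi\,dx|\le Cb\sqrt E\,\|\phi\|_{C^3}$. Up to the error allowed in \eqref{eq:slope}, we may therefore replace $-\int\Delta\phi\,d\nu$ by
\[
-\int F\Delta\phi\,dx=\int\frac{\nabla\phi}{2F}\cdot\nabla f_\eta\,dx .
\]
Apply \eqref{eq:gradf} with $s=\eta$ and $Y=\nabla\phi/(2F)$. Since $F^2\ge f_\eta$ and $F\ge\eta^{1/4}\sqrt E$, we obtain \eqref{eq:slope}. \qed

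\section{Escape from unstable equilibria}\label{sec:escape}

Write $V_t=a-\nabla\log u_t$ for the velocity field.

\subsection{Weighted estimates and proof of Lemma~\ref{lem:energy}}
Let $\omega$ be a weight. For $|x-y|\le4b\sqrt L$ we have $|\omega(y)-\omega(x)|\lesssim(b/r)\,\omega(x)$. More distant particles are negligible, as in Lemma~\ref{lem:local}. So at each particle, for $k=0,1,2$,
\[
b^k\bigl|\nabla^k\K(\omega\mu_t)-\omega\nabla^ku_t\bigr|\lesssim(b/r)\,\omega u_t .
\]
Since $b/r\le\theta$, it follows that
\begin{equation}\label{eq:weights}
\begin{gathered}
E^\omega\asymp\int\omega^2u_t\,d\mu_t,\qquad D(\omega\mu_t)\lesssim D^\omega+r^{-2}E^\omega,\\
U(\omega\mu_t)\le b^2\int\omega^2\bigl(\lambda_{\min}\Hess u_t\bigr)_-\,d\mu_t+O_L(\theta E^\omega).
\end{gathered}
\end{equation}
It also follows that $\nabla(\omega\K(\omega\mu_t))=\omega^2\nabla u_t+O_L(\omega^2u_t/r)$ at each particle. Between kicks, Young's inequality then gives
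\[
\frac{d}{dt}E^\omega=2\int\nabla\bigl(\omega\K(\omega\mu_t)\bigr)\cdot V_t\,d\mu_t\le-D^\omega+\Lambda r^{-2}E^\omega
\]
with $\Lambda\lesssim1$. For $\omega=1$ we can replace $\Lambda$ by $M^2$. A kick multiplies $E^\omega$ by at most $e^{C\kappa/b^2}$, so the kicks in $[0,3]$ together contribute a factor at most $e^{Cb}$. Gr\"onwall's lemma proves Lemma~\ref{lem:energy}. \qed

\subsection{A saddle traps few particles}
Set $\varrho=\theta^3b$, and fix a maximal $\varrho$-separated set $\mathcal N\subset\M$. For $p\in\mathcal N$ let
\[
A_p(t)=-b^2\Hess\log u_t(p),
\]
extended by zero on the normal space to a symmetric $n\times n$ matrix. For $k\ge1$ let $I_k=[kb^2,(k+\tau)b^2)$, and let $A_{p,k}$ be the left limit of $A_p$ at time $kb^2$. We call $(p,k)$ a \emph{saddle} if
\[
\lambda_{\max}(A_{p,k})\ge\theta\qquad\text{and}\qquad|A_p(t)-A_{p,k}|\le\theta^2\quad\text{for all }t\in I_k .
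\]
The saddle \emph{traps} particle $i$ if $x_i(t)\in B(p,2\varrho)$ for all $t\in I_k$.

\begin{lemma}\label{lem:trap}
Let $n_*=\lceil\theta^{-12d}\rceil$. There is an event $\Omega$ of probability at least $1-\kappa$ on which no saddle with $kb^2\le3$ traps $n_*$ or more particles.
\end{lemma}

\begin{proof}
There are at most $Cb^{-2}\varrho^{-d}\le1/\kappa$ pairs $(p,k)$. It is enough to bound the failure probability for one pair by $\kappa^2$.

Condition on all kicks before time $kb^2$, which fixes $A=A_{p,k}$. The evolution on $I_k$ is then a function of $\xi=(\xi_1,\dots,\xi_N)$, where $\xi_i$ lists the $\tau$ kicks of particle $i$. Let $\mathcal S$ be the set of $\xi$ for which $(p,k)$ is a saddle that traps at least one particle. We may assume that $\mathcal S$ is nonempty.

\step{Step 1: Counting the local fields.}
Let $\mathbb D(R)\subset\mathbb C^n$ be the polydisc of radius $R$ centered at $p$. For $\xi\in\mathcal S$ and $t\in I_k$, some particle lies within $2\varrho$ of $p$. By \eqref{eq:holo} and Assumption~\ref{ass}, and because $\pi_x$ is polynomial in $x$, the field $V_t$ extends holomorphically to $\mathbb D(2R)$ with $|V_t|\le1/R$. Here $R=cb/\sqrt L$.

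Cut each layer into $q=\lceil2b^2/R^2\rceil\lesssim1$ equal steps. The flow of $V_t$ over a step, or part of a step, maps $\mathbb D(R)$ holomorphically into $\mathbb D(2R)$. By Cauchy's estimates it is $C$-Lipschitz on $\mathbb D(R/2)$.

Let $\ell=\lceil\theta^{-3}\rceil$. Truncate Taylor series at degree $C\ell$ and round the coefficients. This sorts the holomorphic maps $\mathbb D(R)\to\mathbb D(2R)$ into at most $\exp(C\ell^{n+1})$ groups, each of diameter at most $Re^{-\ell}$ in the uniform norm on $\mathbb D(R/2)$. Recording the group of each of the $q\tau$ flow maps partitions $\mathcal S$ into at most
\[
\exp(Cq\tau\ell^{n+1})\le\exp(\theta^{-3n-6})\le e^{n_*}
\]
classes.

\step{Step 2: Freezing the field.}
Fix a class and one outcome in it. Let $\bar V_t$ be the velocity field of that outcome; it is now deterministic. Let $y_i$ be the path that starts from the position of particle $i$ just before time $kb^2$, moves with $\bar V_t$, and receives the kicks $\xi_i$. This path depends on $\xi_i$ only.

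Suppose that $\xi$ belongs to the class and that particle $i$ is trapped. Kicks are $2$-Lipschitz on $\M$. By induction over the steps, at the start of each step
\[
|y_i-x_i|\le C^{q\tau}Re^{-\ell}\le\varrho,
\]
where we used $q\tau\lesssim\theta\ell$. So $y_i$ starts each step in $B(p,3\varrho)$. During a step, compare $y_i$ with a particle trapped in the fixed outcome, using the Lipschitz bound on the flow of $\bar V_t$. This shows that the event
\[
\mathcal T_i=\{\,y_i(t)\in B(p,C_1\varrho)\text{ for all }t\in I_k\,\}
\]
occurs, for a suitable constant $C_1$. The events $\mathcal T_1,\dots,\mathcal T_N$ are independent.

\step{Step 3: The bound $\mathbb P(\mathcal T_i)\le\kappa$.}
On $T_p\M$, the differential $b^2\,d\bar V_t(p)$ equals the matrix $A_p(t)$ of the fixed outcome, up to $O_L(b)$. The second derivatives of $\bar V_t$ near $p$ are at most $CR^{-3}$. For $x,y\in B(p,C_1\varrho)$, the normal component of $x-y$ at $p$ is $O(\varrho|x-y|)$. Therefore
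\begin{equation}\label{eq:lin}
\bigl|b^2\bigl(\bar V_t(x)-\bar V_t(y)\bigr)-A(x-y)\bigr|\le2\theta^2|x-y|\qquad\text{for }t\in I_k .
\end{equation}
Also $|A|\lesssim1$. Let $e\in T_p\M$ be a unit eigenvector for $\lambda_{\max}(A)$.

Take two kick sequences in $\mathcal T_i$ that differ only in the first kick, and there by $se$ with $s\ne0$. Let $w$ be the difference of the two paths, and measure time in units of $b^2$. Just after the first kick, $w=\kappa s(e+O(\varrho))$. Each later kick changes $w$ by $O(\kappa|w|)$. Between kicks, \eqref{eq:lin} gives $\dot w=Aw+F$ with $|F|\le2\theta^2|w|$.

As in \cite{AN}, consider the quotient $\mathcal R=\langle Aw,w\rangle/|w|^2$. With $G=Aw-\mathcal Rw$, which is orthogonal to $w$,
\[
\dot{\mathcal R}=\frac{2|G|^2+2\langle G,F\rangle}{|w|^2}\ge-\frac{|F|^2}{2|w|^2}\ge-2\theta^4 .
\]
Thus $\mathcal R\ge\theta-2\theta^4\tau-O_L(\varrho+\kappa\tau)\ge3\theta/4$ throughout $I_k$. Between kicks, it follows that $\frac{d}{dt}\log|w|\ge\mathcal R-2\theta^2\ge\theta/2$. At the end of $I_k$ we obtain
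\[
2C_1\varrho\ge|w|\ge\tfrac12\kappa|s|\,e^{\theta\tau/2}.
\]
Since $\theta\tau\ge1/\theta\ge10L$, this forces $|s|\le\kappa^2$. By Fubini's theorem along lines parallel to $e$, we get $\mathbb P(\mathcal T_i)\le C\kappa^2\le\kappa$.

\step{Step 4: Union bound.}
For a given class, the probability that at least $n_*$ of the events $\mathcal T_i$ occur is at most $(N\kappa)^{n_*}$. Summing over the classes gives $(eN\kappa)^{n_*}\le\kappa^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:escape}}
We work on the event $\Omega$ of Lemma~\ref{lem:trap}. Fix $t\in[0,2]$ and a weight $\omega$. Put $J=[t,t+h]$ and
\[
\mathcal A=\int_J\int\omega^2u_s|V_s|^2\,d\mu_s\,ds\le C\int_J(D^\omega+E^\omega)\,ds .
\]
Write $x_i=x_i(t)$, $u_i=u_t(x_i)$ and $e_i=\omega(x_i)^2u_i/N$. Then $\sum_ie_i\asymp E^\omega(t)$. Call $i$ \emph{unstable} if $b^2\lambda_{\min}\Hess u_t(x_i)<-2\theta u_i$. By \eqref{eq:weights} and Lemma~\ref{lem:local},
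\begin{equation}\label{eq:Usum}
U(\omega\mu_t)\lesssim\theta E^\omega(t)+\sum_{i\text{ unstable}}e_i .
\end{equation}
The change of the field near $x_i$ is measured by
\[
\Gamma_i=\sup\bigl\{b^j|\nabla^j(u_s-u_t)(x)|:\ s\in J,\ x\in B(x_i,b),\ j=0,1,2\bigr\}.
\]
We split the unstable particles into three groups.

\step{Group 1: The field changes, $\Gamma_i>\theta^3u_i$.}
Let $\tilde K(x,y)=b^{-d}e^{-|x-y|/b}$ and
\[
H(x)=\int_J\int\tilde K(x,y)\,u_s(y)|V_s(y)|^2\,d\mu_s(y)\,ds .
\]
Between kicks, for $x\in B(x_i,b)$ and $j\le2$,
\[
b^{j+1}|\partial_s\nabla^ju_s(x)|\le C\int\tilde K(x_i,\cdot)|V_s|\,d\mu_s\le C\Bigl(\int\tilde K(x_i,\cdot)\,u_s|V_s|^2\,d\mu_s\Bigr)^{1/2}.
\]
Here we used Cauchy--Schwarz and the last part of Lemma~\ref{lem:ratio}. The kicks contribute at most $C\tau\kappa/(bZ)$ to $\Gamma_i$. This is less than $\theta^3u_i/2$, because $u_i\ge1/(NZ)$. Since $\sqrt h/b\le C/\theta$, we deduce that $u_i^2\le C\theta^{-8}H(x_i)$. Lemma~\ref{lem:ratio} also gives $\int\omega^2\tilde K(\cdot,y)\,u_t^{-1}d\mu_t\le C\omega(y)^2$. Hence
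\[
\sum_{\text{Group 1}}e_i\le C\theta^{-8}\int\omega^2H\,\frac{d\mu_t}{u_t}\le C\theta^{-8}\mathcal A .
\]

\step{Group 2: $\Gamma_i\le\theta^3u_i$, and the particle leaves $B(x_i,\varrho)$ during $J$.}
Until it leaves, $u_s(x_i(s))\ge u_i/4$ by \eqref{eq:holo}, and $\omega(x_i(s))\asymp\omega(x_i)$. Its kicks have total length at most $\varrho/2$, so the flow moves it by at least $\varrho/2$. By Cauchy--Schwarz,
\[
e_i\le\frac{Ch}{N\varrho^2}\int_J\bigl(\omega^2u_s|V_s|^2\bigr)(x_i(s))\,ds .
\]
The sum over this group is again at most $C\theta^{-8}\mathcal A$.

\step{Group 3: $\Gamma_i\le\theta^3u_i$, and the particle stays in $B(x_i,\varrho)$.}
Let $kb^2$ be the first kick time strictly after $t$, so that $I_k\subset J$. Choose $p\in\mathcal N\cap B(x_i,\varrho)$. We have $\Hess\log u\le u^{-1}\Hess u$, so Lemma~\ref{lem:local} gives $\lambda_{\max}A_p(t)\ge2\theta-O_L(\theta^3)$. The bound on $\Gamma_i$ gives $|A_p(s)-A_p(t)|\lesssim\theta^3$ for $s\in J$. Thus $(p,k)$ is a saddle that traps $i$.

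On $\Omega$, each $p$ is chosen by fewer than $n_*$ particles. The balls $B(p,\varrho/3)$ are disjoint, and $\omega^2u_t\asymp Ne_i$ on the ball chosen by $i$. Therefore
\[
\sum_{\text{Group 3}}e_i\le\frac{Cn_*}{N\varrho^d}\int\omega^2u_t\,dx\le C\theta^{-15d}\varepsilon\int\omega^2\,d\mu_t\le C\theta\bigl(r^dE^\omega(t)\bigr)^{1/2}.
\]
Here we used $\K(\omega^2)\le C\omega^2$, then Cauchy--Schwarz and Lemma~\ref{lem:ratio}.

\step{Conclusion.}
Suppose that the last two alternatives of Proposition~\ref{prop:escape} fail. Then Group 3 contributes at most $C\theta E^\omega(t)$. By Lemma~\ref{lem:energy},
\[
\theta^{-8}\mathcal A\le C(\theta+\theta^{-8}h)E^\omega(t)\le C\theta E^\omega(t).
\]
So \eqref{eq:Usum} gives $U(\omega\mu_t)\lesssim\theta E^\omega(t)$. Since $\eta^4=\theta^{1/2}$, the measure $\omega\mu_t$ is stable. \qed

\section{The initial layer}\label{sec:layer}

This section proves Proposition~\ref{prop:layer}. Work on $\Omega$, fix $t\in[b^{5/4},1/\Lambda]$, and set $r=\sqrt{\Lambda t}$.

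\step{Step 1: Local smoothing.}
Let $\omega=\omega_{p,r}$ and $m(t')=\int\omega\,d\mu_{t'}$. Let $\bar m_p$ be the average of $m$ over $[t/2,t]$. We claim that
\begin{equation}\label{eq:smooth}
E^\omega(t)\lesssim r^d+r^{-d}\bar m_p^2 .
\end{equation}
Combine Proposition~\ref{prop:escape} with \eqref{eq:nash} and \eqref{eq:weights}. For all $t'\le t$ and $s\in[b^{3/2},1]$, this gives
\begin{equation}\label{eq:all}
E^\omega(t')\lesssim r^d+s^{-d/2}m(t')^2+s\Bigl(D^\omega(t')+r^{-2}E^\omega(t')+\frac1h\int_{t'}^{t'+h}D^\omega\Bigr).
\end{equation}

Divide $[t/2,t]$ into $\lceil L\rceil$ intervals of equal length $\ell$; note that $2h\le\ell\le r^2$. Let $[t_-,t_+]$ be one of them. On its first half, $m$ has average at most $CL\bar m_p$. By Lemma~\ref{lem:energy}, the bracket in \eqref{eq:all} has average at most $CE^\omega(t_-)/\ell$ there. Choose $t'$ at which both are at most three times their averages. Since $E^\omega(t_+)\le CE^\omega(t')$, we get
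\[
E^\omega(t_+)\le\Lambda'\Bigl(r^d+s^{-d/2}\bar m_p^2+\frac s\ell E^\omega(t_-)\Bigr),
\]
with $1\le\Lambda'\lesssim1$ independent of $s$.

Take $s=\ell/(e\Lambda')$, which satisfies $s\ge b^{3/2}$ and $r^2\lesssim s$. Now iterate over the $\lceil L\rceil$ intervals. The starting energy is at most $1/Z$, so its contribution is at most $\kappa/Z\le Cr^d$. This proves \eqref{eq:smooth}.

\step{Step 2: Energy.}
We have $\bar m_p\le1$, $\int\bar m_p\,dp\le Cr^d$ and $\int\omega_{p,r}(x)^2\,dp\asymp r^d$. Integrating \eqref{eq:smooth} in $p$ gives $r^dE(\mu_t)\lesssim1$. Hence $E(\mu_t)\lesssim t^{-d/2}$.

\step{Step 3: Displacement.}
By Cauchy--Schwarz and Lemma~\ref{lem:ratio}, $\int\omega^2|\nabla\log u_s|\,d\mu_s\le C(r^dD^\omega(s))^{1/2}$. Lemma~\ref{lem:energy} and \eqref{eq:smooth} then give
\[
\int_t^{2t}\!\!\int\omega^2|\nabla\log u_s|\,d\mu_s\,ds\le C\bigl(t\,r^dE^\omega(t)\bigr)^{1/2}\lesssim\sqrt t\,(r^d+\bar m_p).
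\]
Integrating in $p$, we find that $\int_t^{2t}\!\int|V_s|\,d\mu_s\,ds\lesssim\sqrt t$. We sum this bound over dyadic time intervals starting from $b^{5/4}$. On $[0,b^{5/4}]$ all speeds are $\lesssim1/b$ by Lemma~\ref{lem:local}, so that interval contributes $O_L(b^{1/4})$. The kicks contribute at most $2\kappa/b^2$. Therefore $W_1(\mu_t,\mu_0)\lesssim\sqrt t+b^{1/4}$ for all $t\le1/\Lambda$. \qed

\appendix
\section{Semigroup preliminaries}\label{app}

We list the classical estimates used above. Throughout, $0<s\le1$ and $0\le k\le4$.

For a measure $\nu\ge0$ of mass $m$ and a bounded function $\varphi$, the heat kernel bounds \cite{BGV} give
\begin{equation}\label{eq:P}
\|P_s\nu\|_{C^k}\le Cs^{-(d+k)/2}m,\qquad\Lip(P_s\varphi)\le Cs^{-1/2}\|\varphi\|_\infty .
\end{equation}
The Hodge heat semigroup $\vec P_s$ on vector fields satisfies
\begin{equation}\label{eq:hodge}
\divg\vec P_sY=P_s\divg Y,\qquad|\vec P_sY|^2\le P_s|Y|^2,\qquad\|\vec P_sY\|_{C^k}\le Cs^{-k/2}\|Y\|_\infty .
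\end{equation}
The middle inequality follows from Bochner's formula, since $\operatorname{Ric}\ge0$ on $\M$.

Each of the measures $p_s\,dx\,dy$ and $K\,dx\,dy$ is the law of the endpoints of a random geodesic segment. Given its length, every point of the segment is uniformly distributed. Integrating $\nabla f$ along the segment gives
\begin{equation}\label{eq:poincare}
\iint p_s\,|f(x)-f(y)|\le C\sqrt s\,\|\nabla f\|_1,\qquad\iint K\,|f(x)-f(y)|^2\le Cb^2\|\nabla f\|_2^2 .
\end{equation}

Finally, let $\|a\|_{C^4}\le M$. For probability measures $\nu,\nu'$ and smooth $\rho$,
\begin{equation}\label{eq:S}
\begin{gathered}
W_1(S_t\nu,S_t\nu')\le Ce^{-ct}\,W_1(\nu,\nu'),\qquad\|S_t\nu-S_t\nu'\|_1\le Ct^{-1/2}\,W_1(\nu,\nu'),\\
W_1(S_t\nu,\nu)\le C\sqrt t,\qquad\|S_t\rho\|_{C^3}\le C\|\rho\|_{C^4}.
\end{gathered}
\end{equation}
The first bound holds for all $t\ge0$, and the others for $0<t\le2$. For bounded times, the first two are dual to the Bakry--\'Emery gradient estimates \cite{BGL}. The Harnack inequality gives $S_1\nu\ge c$, which yields the exponential decay. The third bound follows from It\^o's formula, and the fourth from Schauder theory \cite{Lie}.

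\end{document}
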